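\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}

\title[Moduli of truncated Barsotti--Tate groups]{Moduli of truncated Barsotti--Tate groups and Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

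\begin{document}
\begin{abstract}
Kraft showed that truncated Barsotti--Tate groups of level $1$ over an algebraically closed field have no moduli, while their classification in level $m\geq 2$ is open. We prove that in level $m$, dimension $g$ and codimension $g$, their number of moduli lies between the Tur\'an numbers $t(g,m)$ and $t(g,m+1)$, and equals $t(g,m)$ if $g\leq 2m$. In dimension $d$ and codimension $c$, it falls short of $cd/2$ by a quantity of exact order $cd/m+c+d$. We also compute the dimensions of all strata of the three Lau--Nicole--Vasiu stratifications of the supersingular Rapoport--Zink space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Fix a prime $p$ and an algebraic closure $\FF$ of $\FF_p$. The letter $k$ stands for an algebraically closed field containing $\FF$, which we enlarge when convenient. We write $W(k)$ for its Witt ring, $B(k)$ for $W(k)[1/p]$, $\sigma$ for the Frobenius, and $[a]$ for the Teichm\"uller lift of $a\in k$. Transcendence degrees are taken over $\FF$. If $y$ is a $k$-valued point of a variety over $\FF$, then $\trdeg(y)$ is the transcendence degree of its residue field. A $W(k)$-module of finite length is viewed as a perfect algebraic group, whose dimension is its length. The same convention applies to the unit group of a $W(k)$-algebra of finite length.

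A $p$-divisible group $D$ over $k$ has \emph{type} $(c,d)$ if it has codimension $c$ and dimension $d$. Its contravariant Dieudonn\'e module $(M,F,V)$ then has rank $h=c+d$, with $\dim_k M/VM=c$ and $\dim_k M/FM=d$. We assume that $c,d\geq 1$. We call $D$ \emph{local-local} if $F$ and $V$ are topologically nilpotent. A \emph{Dieudonn\'e lattice} in an $F$-isocrystal is a $W(k)$-lattice stable under $F$ and $V=pF^{-1}$. A truncated Barsotti--Tate group of level $m$ is called a $BT_m$.

For positive integers $g$ and $m$, the \emph{Tur\'an number} $t(g,m)$ is the largest number of edges of an $m$-partite graph with $g$ vertices. Thus
\[2t(g,m)=g^2-S(g,m),\qquad S(g,m):=\min\Big\{\sum_{i=1}^m q_i^2 \;\Big|\; q_i\in\ZZ_{\geq 0},\ \sum_{i=1}^m q_i=g\Big\}.\]
The minimum is attained when the $q_i$ differ by at most $1$. If $m$ divides $g$, then $t(g,m)=(1-1/m)g^2/2$.

\subsection{Aim and scope}
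Gabber and Vasiu list the classification of $BT_m$'s over $k$ among the basic problems of the subject; see \cite[Section 1, Problem 2]{GV}. For $m\geq 2$ the isomorphism classes vary in continuous families, and the first thing to ask is how many parameters a classification needs.

Let $X$ be a $BT_m$ or a $p$-divisible group over $k$. Let $\tau(X)$ be the least transcendence degree of an algebraically closed subfield of $k$ over which $X$ has a model. The \emph{number of moduli} $\mu_m(c,d)$ is the maximum of $\tau(G)$ over all $k$ and all $BT_m$'s $G$ of type $(c,d)$ over $k$. It equals the modality of the group action of \cite{Va1} whose orbits are the isomorphism classes of these groups (Remark \ref{remark:modality}).

The two ends of the range of $m$ are understood. Kraft \cite{Kr} proved that there are finitely many $BT_1$'s of each type. At the other end, let $n_D$ be the \emph{isomorphism number} of $D$, that is, the least $m\geq 1$ such that $D[p^m]$ determines $D$. Lau, Nicole and Vasiu proved that $n_D\leq 2cd/(c+d)$. Beyond this level one is classifying $p$-divisible groups, as Manin did in \cite{Ma}, and the dimensions of their moduli spaces were computed by de Jong and Oort \cite{dJO} and by Viehmann \cite{Vi}. For $c=d$ these results give the following.

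\begin{theorem}[{\cite{Kr}, \cite[Corollary 1.4]{LNV}, \cite{Vi}}]
We have $\mu_1(g,g)=0$, and $\mu_m(g,g)=g(g-1)/2$ for $m\geq g$.
\end{theorem}

These two values are $t(g,1)$ and $t(g,g)$. We know of no earlier estimate of how the number of moduli depends on $m$ between them. We show that it follows the Tur\'an numbers.

\begin{theorem}[Main Theorem] \label{theorem:main}
Let $m\geq 2$.
\begin{enumerate}[(a)]
\item For every $g\geq 1$ we have
\[t(g,m)\leq \mu_m(g,g)\leq \min\Big\{t(g,m+1),\ t(g,m)+\tfrac12\big(\lceil g/m\rceil-1\big)^2\Big\}.\]
In particular, $\mu_m(g,g)=t(g,m)$ if $g\leq 2m$.
\item For all $c,d\geq 1$ we have
\[\max\Big\{\frac{cd}{4m},\ \frac c2,\ \frac d2\Big\}\leq \frac{cd}{2}-\mu_m(c,d)\leq \frac{cd}{m-1}+\frac{c+d}{2}.\]
\end{enumerate}
\end{theorem}

By (a), the ratio of $g^2/2-\mu_m(g,g)$ to $g^2/2-t(g,m)$ lies between $1-1/m$ and $1$, for all $g$ and $p$. The lower bound in (a) comes from supersingular groups. Hence (a) also holds for the number of moduli of the group schemes $A[p^m]$, where $A$ runs over the abelian varieties of dimension $g$.

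In the supersingular isogeny class the method gives exact answers to three related questions. The \emph{isogeny cutoff} $b_D$ is the least $m\geq 1$ such that $D[p^m]$ determines $D$ up to isogeny. The \emph{minimal height} $q_D$ is the least $m\geq 0$ such that $p^m$ kills the kernel of some isogeny from $D$ to a minimal $p$-divisible group. In a family with constant Newton polygon, each of the conditions $n_D\leq m$, $b_D\leq m$ and $q_D\leq m$ is closed \cite[Theorem 1.1]{LNV}. One thus obtains three stratifications of the reduced Rapoport--Zink space $\mathcal{R}_g$ over $\FF$ of supersingular $p$-divisible groups of height $2g$ (see \cite{RZ}).

\begin{theorem} \label{theorem:strata}
For $m\geq 1$, the closed subsets of $\mathcal{R}_g$ defined by $n_D\leq m$, by $b_D\leq m$ and by $q_D\leq m$ have dimensions $t(g,m)$, $t(g,2m)$ and $t(g,2m+1)$ respectively.
\end{theorem}

\subsection{On the proof of the Main Theorem}
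Let $D$ be local-local. Let $\gamma_D(m)$ be the dimension of the automorphism group scheme of $D[p^m]$, and let $s_D$ be its value for large $m$. Let $\kappa$ be the dimension of the centralizer of the Hasse--Witt operator $F$ on $M/VM$. The argument has three steps.
\vskip 0.1in
\noindent {\bf Step (1)}: Prove that $2\tau(D)\leq s_D-\kappa$ (Theorem \ref{theorem:hassewitt}).

We refine $M\supset VM$ to a complete chain of Dieudonn\'e lattices and bound the number of parameters of such chains. If $\kappa$ is large, then $M$ has many refinements, and few parameters are left for $M$. The idea of playing lattices against lattice chains is taken from the work of Kazhdan and Lusztig on affine Springer fibers \cite{KL}. Our coordinates on chains are modeled on those used for lattices in \cite{dJO} and \cite{Vi}. A related result is Harashita's dimension formula for the $a$-number strata of the principally polarized supersingular locus \cite{Ha}.
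\vskip 0.1in
\noindent {\bf Step (2)}: Descend to level $m$ by applying Step (1) to a generic lift.

This gives $2\tau(D[p^m])\leq\gamma_D(m)-\kappa$. If all Jordan blocks of the Hasse--Witt operator have size at most $m$, then $\kappa$ is a sum of $m$ squares, which is how Tur\'an numbers appear. If both $D$ and its dual have longer blocks, then $\gamma_D(m)$ drops (Proposition \ref{proposition:gamma}).
\vskip 0.1in
\noindent {\bf Step (3)}: Construct isoclinic groups $D$ with $\tau(D)$ large and $n_D\leq m$.

We control $n_D$ through its equality with the level torsion, proved in \cite{Va2} and \cite{LNV}.
\vskip 0.1in
\noindent {\it Notes.} We do not determine $\mu_m(g,g)$ exactly when $g>2m$, nor the best constants in (b). We know of no case in which $\mu_m(g,g)>t(g,m)$.

\section{Isomorphism classes of truncations} \label{section:orbits}
This section expresses $\tau$ in terms of orbits and estimates the dimensions of the stabilizers.

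\subsection{The group action} \label{subsection:action}
Let $D$ be of type $(c,d)$. Put $H=\End_{W(k)}(M)$, let $\varphi(u)=FuF^{-1}$ for $u\in H[1/p]$, and put
\[H'=H\cap\varphi^{-1}(H)=\{u\in H \;|\; u(VM)\subset VM\}.\]
Then $pH\subset H'$, and $H/H'$ has length $cd$. For $y\in\GL(M)$, let $D(y)$ be the $p$-divisible group with Dieudonn\'e module $(M,yF,Vy^{-1})$. The formula $u\cdot y=uy\varphi(u)^{-1}$ defines an algebraic action of a connected group $\mathbf{H}_m$ on an affine variety $\mathbf{D}_m$, where
\[\mathbf{H}_m(k)=(H'/p^mH')^{\times},\qquad \mathbf{D}_m(k)=\GL(M/p^mM).\]
Both have dimension $mh^2$. We use the following results of Vasiu.
\begin{enumerate}[({V}1)]
\item The rule $y\mapsto D(y)[p^m]$ induces a bijection from the set of orbits to the set of isomorphism classes of $BT_m$'s of type $(c,d)$ over $k$ \cite[Lemma 2.2.1 and Corollary 2.2.2]{Va1}. This includes Grothendieck's theorem that every $BT_m$ over $k$ lifts to a $p$-divisible group \cite[Th\'eor\`eme 4.4]{Il}.
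\item The stabilizer of $y$ has dimension $\gamma_{D(y)}(m)$ \cite[Theorem 2.4]{Va1}.
\item We have $\gamma_D(m)\leq s_D\leq cd$, and $\gamma_D(m)=s_D$ for $m\geq n_D$. If the simple isogeny factors of $D$ have types $(c_{\alpha},d_{\alpha})$ with $1\leq\alpha\leq l$, then Traverso's formula holds:
\[s_D=\sum_{\alpha,\beta}\min\{c_{\alpha}d_{\beta},c_{\beta}d_{\alpha}\}.\]
See \cite[Theorem 1.2 and Corollary 1.2.1]{Va1}.
\end{enumerate}

\subsection{Fields of definition}
In this subsection the action is built from a $p$-divisible group over $\FF$, so that it is defined over $\FF$.

\begin{lemma} \label{lemma:field}
Let $X$ be a $BT_m$ or a $p$-divisible group of type $(c,d)$ over $k$.
\begin{enumerate}[(a)]
\item Among the algebraically closed subfields of $k$ over which $X$ has a model, there is a smallest one $k_X$. It does not change when $k$ is enlarged.
\item If $X$ is a $p$-divisible group and $n\geq n_X$, then $k_X=k_{X[p^n]}$.
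\item If $X$ is a $BT_m$ with orbit $\mathbf{O}$, then $\trdeg(y)\leq\tau(X)+\dim\mathbf{O}$ for all $y\in\mathbf{O}(k)$. After enlarging $k$, equality holds for some $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k_0\subset k$ be algebraically closed, and let $X$ be a $BT_m$. By (V1), $X$ has a model over $k_0$ if and only if $\mathbf{O}(k)$ meets $\mathbf{D}_m(k_0)$. If it does, then the closure $\overline{\mathbf{O}}$ is defined over $k_0$. Conversely, if $\overline{\mathbf{O}}$ is defined over $k_0$, then its $k_0$-valued points are dense and meet the open subset $\mathbf{O}$. Hence (a) holds with $k_X$ the algebraic closure of the smallest field of definition of $\overline{\mathbf{O}}$. For $y\in\mathbf{O}(k)$, the field $k_X$ lies in the algebraic closure of $\FF(y)$. So $\trdeg(y)-\tau(X)$ is the transcendence degree of $k_X(y)$ over $k_X$, which proves (c).

Let now $X$ be a $p$-divisible group and $n\geq n_X$. A model of $X[p^n]$ over $k_0$ lifts to a $p$-divisible group over $k_0$, and this lift is a model of $X$. This proves (b) and the rest of (a), as $n_X$ does not change when $k$ is enlarged \cite[Section 1]{LNV}.
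\end{proof}

\begin{remark} \label{remark:modality}
Let $\mathbf{Z}_i\subset\mathbf{D}_m$ be the union of the orbits of dimension $i$. Lemma \ref{lemma:field}(c) shows that $\mu_m(c,d)=\max_i(\dim\mathbf{Z}_i-i)$, which is the modality of the action.
\end{remark}

\begin{proposition} \label{proposition:genericlift}
Let $G$ be a $BT_m$ of type $(c,d)$. After enlarging $k$, there is a $p$-divisible group $D$ with $D[p^m]\cong G$ and $\tau(G)\leq\tau(D)-s_D+\gamma_D(m)$.
\end{proposition}
\begin{proof}
Choose a point $y_m$ in the orbit of $G$ for which equality holds in Lemma \ref{lemma:field}(c). Lift it to a matrix $y$ over $W(k)$ whose remaining Witt coordinates are algebraically independent over $\FF(y_m)$. Let $D$ be the group defined by $y$. Take $n\geq\max\{m,n_D\}$ and let $y_n$ be the reduction of $y$ modulo $p^n$. By (V2),
\[\trdeg(y_n)=\trdeg(y_m)+(n-m)h^2=\tau(G)+nh^2-\gamma_D(m).\]
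On the other hand, $\trdeg(y_n)\leq\tau(D)+nh^2-s_D$ by Lemma \ref{lemma:field}, (V2) and (V3).
\end{proof}

Let $N_0$ be an $F$-isocrystal over $\FF$, and put $N(k_0)=N_0\otimes_{B(\FF)}B(k_0)$ for algebraically closed $k_0\subset k$. A lattice in $N(k)$ is \emph{defined over $k_0$} if it is spanned by elements of $N(k_0)$.

\begin{lemma} \label{lemma:lattice}
Let $M\subset N(k)$ be a Dieudonn\'e lattice, with $p$-divisible group $D$. Then $M$ is defined over $k_0$ if and only if $k_D\subset k_0$.
\end{lemma}
\begin{proof}
If $M$ is defined over $k_0$, then $M\cap N(k_0)$ gives a model of $D$. Conversely, by the Dieudonn\'e--Manin classification, a model of $D$ over $k_0$ is given by a lattice $M_0\subset N(k_0)$. Then $M$ is the image of $M_0\otimes W(k)$ under an automorphism of the $F$-isocrystal $N(k)$, and every such automorphism is defined over $\FF$.
\end{proof}

\subsection{Dimensions of stabilizers} \label{subsection:stabilizers}
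Let $D$ be local-local and put $Q=M/VM$. Define
\[r_i=\dim_k F^{i-1}Q/F^iQ\quad(i\geq 1),\qquad \kappa=\sum_{i\geq 1}r_i^2,\qquad \rho_m=\sum_{i>m}r_i=\dim_k F^mQ.\]
Then $(r_i)$ is the partition of $c$ conjugate to the partition $(\lambda_j)$ formed by the sizes of the Jordan blocks of $F$ on $Q$. Define $r_i'$, $\kappa'$ and $\rho_m'$ in the same way from the operator $V$ on $M/FM$. All these numbers depend only on $D[p]$. Passing to the dual of $D$ exchanges the primed and unprimed numbers and preserves $\tau$, $\gamma_D(m)$ and $s_D$.

As in \cite[Section 2]{Xi}, where $F$-crystals are treated, we replace automorphisms by solutions of an additive congruence. Put
\[E_m=\{u\in H'/p^mH' \;|\; \varphi(u)-u\in p^mH\}.\]
The stabilizer of $1\in\mathbf{D}_m(k)$ is a non-empty open subset of the additive group $E_m$. Thus $\gamma_D(m)=\dim E_m$ by (V2).

\begin{lemma} \label{lemma:kernel}
Let $A$ and $C$ be $W(k)$-modules of finite length. Let $f:A\to C$ be linear and let $\psi:A\to C$ be $\sigma$-linear. There is a submodule $A_{\infty}\subset A$ such that $\psi(A_{\infty})\subset f(A_{\infty})$ and such that $\dim\Ker(f-\psi)$ is the length of $A_{\infty}\cap\Ker(f)$.
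\end{lemma}
\begin{proof}
Put $A_0=A$ and $A_{i+1}=A_i\cap\psi^{-1}(f(A_i))$. These submodules contain $\Ker(f-\psi)$. Let $A_{\infty}$ be their eventual value and put $C_{\infty}=f(A_{\infty})$. It suffices to show that $f-\psi$ maps $A_{\infty}$ onto $C_{\infty}$. As $f-\psi$ commutes with $p$, we may check this for the induced map $A_{\infty}/pA_{\infty}\to C_{\infty}/pC_{\infty}$. There $f$ has a linear section $s$, and $(f-\psi)s=1-\psi s$ is surjective because it is an \'etale endomorphism of a vector group.
\end{proof}

\begin{proposition} \label{proposition:gamma}
For $D$ local-local and $m\geq 1$, we have
\[\gamma_D(m)\leq m(\kappa+\kappa')\qquad\textrm{and}\qquad\gamma_D(m)\leq cd-\rho_m\rho_m'.\]
\end{proposition}
\begin{proof}
The exact sequence $0\to E_{m-1}\xrightarrow{p}E_m\to E_1$ gives $\gamma_D(m)\leq m\gamma_D(1)$, as in \cite{GV} and \cite{Xi}. Since $Fu=\varphi(u)F$ and $uV=V\varphi(u)$, an element of $E_1$ induces an endomorphism of the Dieudonn\'e module $M/pM$. If this endomorphism is zero, then $u$ and $\varphi(u)$ lie in $pH$, so $u\in pH'$. Hence $E_1$ embeds in the middle term of the following exact sequence of groups of homomorphisms of Dieudonn\'e modules:
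\[0\to\Hom(M/VM,FM/pM)\to\End(M/pM)\to\End(M/FM).\]
The map $F$ induces a $\sigma$-linear bijection $M/VM\to FM/pM$, so $F$ has the same Jordan type on both spaces. The first term therefore has dimension $\sum_{i,j}\min\{\lambda_i,\lambda_j\}=\kappa$. Likewise the last term has dimension $\kappa'$. This proves the first inequality.

For the second, apply Lemma \ref{lemma:kernel} to $A=H'/p^mH'$ and $C=H/p^mH$, with $f$ induced by the inclusion and $\psi$ by $\varphi$. The module $\Ker(f)=p^mH/p^mH'$ has length $cd$. Let $u_0\in p^mH$ represent an element of $A_{\infty}$. There are $u_1,\dots,u_m\in H'$ with $\varphi(u_i)-u_{i+1}\in p^mH$ for $0\leq i<m$. As $p\varphi(H)\subset H$, we get
\[\varphi^{m+1}(u_0)=\varphi(u_m)+\sum_{i=0}^{m-1}\varphi^{m-i}\big(\varphi(u_i)-u_{i+1}\big)\in H.\]
So it suffices to show that $p^mH\cap\varphi^{-m-1}(H)$ has colength $\rho_m\rho_m'$ in $p^mH$.

Choose bases $(z_i)$ and $(z_i')$ of $M$ with $F^{m+1}z_i=p^{a_i}z_i'$, where $0\leq a_i\leq m+1$. In these bases, $\varphi^{m+1}$ acts on the $(i,j)$ entry of a matrix as $p^{a_i-a_j}\sigma^{m+1}$. The colength is thus the number of pairs $(i,j)$ with $a_i=0$ and $a_j=m+1$. The number of $i$ with $a_i=0$ is the rank of $F^{m+1}$ on $M/pM$, that is, the rank $\rho_m$ of $F^m$ on $FM/pM$. The number of $j$ with $a_j=m+1$ is the rank of $V^{m+1}$ on $M/pM$, which is $\rho_m'$.
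\end{proof}

\section{Chains of Dieudonn\'e lattices} \label{section:chains}
The goal of this section is the following bound.

\begin{theorem} \label{theorem:hassewitt}
If $D$ is local-local, then $2\tau(D)\leq s_D-\max\{\kappa,\kappa'\}$.
\end{theorem}

\subsection{Notations}
Number the types $(c_{\alpha},d_{\alpha})$ of the simple isogeny factors of $D$ so that
\begin{equation} \label{equation:order}
d_1/c_1\geq d_2/c_2\geq\cdots\geq d_l/c_l.
\end{equation}
Each type is a pair of coprime positive integers. Give $I=\{1,\dots,l\}\times\ZZ$ the lexicographic order $<$, and call $\{\alpha\}\times\ZZ$ the $\alpha$-th \emph{block}. Define commuting order-preserving bijections of $I$ by $F(\alpha,i)=(\alpha,i+d_{\alpha})$ and $V(\alpha,i)=(\alpha,i+c_{\alpha})$. The $F$-isocrystal $N=M[1/p]$ has elements $e_{\iota}$, for $\iota\in I$, such that
\[Fe_{\iota}=e_{F\iota},\qquad Ve_{\iota}=e_{V\iota},\qquad pe_{\iota}=e_{FV\iota},\]
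and such that the $e_{(\alpha,i)}$ with $0\leq i<c_{\alpha}+d_{\alpha}$ form a basis. They define a model of $N$ over $\FF$.

Each element of $N$ has a unique expansion $\sum_{\iota}[x_{\iota}]e_{\iota}$ whose support is bounded below in every block. It lies in $N(k_0)$ if and only if all its coefficients $x_{\iota}$ lie in $k_0$. The support is well-ordered, and its least element is the \emph{leading index}. The elements supported on indices $\geq\iota$ (resp. $>\iota$) form a closed $W(k)$-submodule $N_{\geq\iota}$ (resp. $N_{>\iota}$), and $N_{\geq\iota}/N_{>\iota}\cong k$. Adding an element of $[a]e_{\iota}+N_{>\iota}$ does not change the coefficients below $\iota$, and adds $a$ to the coefficient at $\iota$.

For a lattice $L$, let $I(L)$ be the set of leading indices of its non-zero elements. In every block, $I(L)$ is bounded below and contains all large indices. If $L'\subset L$ are lattices, then filtering $L/L'$ by the images of the $L\cap N_{\geq\iota}$ shows that its length is the cardinality of $I(L)\setminus I(L')$.

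\subsection{Coordinates of a chain}

\begin{definition}
A \emph{chain} is a decreasing sequence $(M_j)_{j\in\ZZ}$ of lattices in $N$ such that, for all $j$, the quotient $M_j/M_{j+1}$ has length $1$, $VM_j=M_{j+c}$, and $FM_j\subset M_{j+1}$.
\end{definition}

Fix a chain. Let $\iota_j$ be the only element of $I(M_j)\setminus I(M_{j+1})$. As $I(M_{j+c})=VI(M_j)$, the map $j\mapsto\iota_j$ is a bijection $\ZZ\to I$ with $\iota_{j+c}=V\iota_j$. It transports the order of $\ZZ$ to a second total order $\prec$ on $I$. This order is preserved by $V$, and the condition $FM_j\subset M_{j+1}$ gives
\begin{equation} \label{equation:increasing}
\iota\prec F\iota\qquad\textrm{for all }\iota\in I.
\end{equation}
For $\iota=\iota_j$, write $M_{\succeq\iota}=M_j$ and $M_{\succ\iota}=M_{j+1}$. Then $I(M_{\succ\iota})=\{\eta \;|\; \eta\succ\iota\}$.

Choose $v_{\iota}\in M_{\succeq\iota}\cap(e_{\iota}+N_{>\iota})$ with $v_{V\iota}=Vv_{\iota}$. Every sum $\sum_{\eta\succ\iota}[a_{\eta}]v_{\eta}$ converges in $M_{\succ\iota}$, since $V$ is topologically nilpotent. The set $\{\eta \;|\; \eta\succ\iota\}$ is well-ordered by $<$. Given $z\in N$, we can therefore choose the $a_{\eta}$ recursively so that the remainder $z-\sum_{\eta\succ\iota}[a_{\eta}]v_{\eta}$ has coefficient $0$ at every $\eta\succ\iota$.

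This has two consequences. First, if $z\in M_{\succ\iota}$, then the remainder lies in $M_{\succ\iota}$ and can have no leading index, so $z=\sum_{\eta\succ\iota}[a_{\eta}]v_{\eta}$. Second, we may replace $v_{\iota}$ by its remainder for one $\iota$ in each $V$-orbit, and extend by $V$. Thus we can assume that
\begin{equation} \label{equation:normalform}
v_{\iota}=e_{\iota}+\sum_{\xi>\iota}[x(\iota,\xi)]e_{\xi},\qquad\textrm{with }x(\iota,\xi)=0\textrm{ unless }\xi\prec\iota.
\end{equation}
We have $x(V\iota,V\xi)=x(\iota,\xi)^{1/p}$.

\subsection{Free pairs}
Call a pair $(\iota,\xi)$ \emph{free} if $\xi>\iota$ and $\xi\prec\iota\prec F\xi$. The bijection $V$ acts diagonally on the set of free pairs.

\begin{lemma} \label{lemma:algebraic}
Let $k_0\subset k$ be an algebraically closed field that contains $x(\iota,\xi)$ for every free pair. Then it contains every $x(\iota,\xi)$. Hence all $M_j$ are defined over $k_0$.
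\end{lemma}
\begin{proof}
Put $\pos(\alpha,i)=(\alpha,i/c_{\alpha})$. This is an increasing map from $(I,<)$ to the lexicographically ordered group $\ZZ\times\mathbb{Q}$. The \emph{gap} of a pair $(\iota,\xi)$ with $\xi>\iota$ is $\pos(\xi)-\pos(\iota)$. Call the pair \emph{bad} if $x(\iota,\xi)\notin k_0$, and suppose that bad pairs exist. Each $v_{\iota}$ has well-ordered support and $V$ has finitely many orbits on $I$, so there is a bad pair $(\iota,\xi)$ of minimal gap. Let $\iota$ lie in the block $\alpha$ and $\xi$ in the block $\beta\geq\alpha$. By \eqref{equation:order},
\begin{equation} \label{equation:gap}
\mathrm{gap}(F\iota,F\xi)=\mathrm{gap}(\iota,\xi)+\big(0,\,d_{\beta}/c_{\beta}-d_{\alpha}/c_{\alpha}\big)\leq\mathrm{gap}(\iota,\xi).
\end{equation}

We have $\xi\prec\iota$ by \eqref{equation:normalform}. The pair is not free and $F\xi>\iota$, so $F\xi\prec\iota$. The element $Fv_{\iota}$ lies in $M_{\succ\iota}$ and has leading term $e_{F\iota}$. Therefore
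\begin{equation} \label{equation:structure}
Fv_{\iota}-v_{F\iota}=\sum_{\eta\succ\iota,\ \eta>F\iota}[a_{\eta}]v_{\eta},
\end{equation}
and the index $\eta=F\xi$ does not occur in this sum.

Let $R=N(k_0)+N_{>F\xi}$. It is the closed $W(k_0)$-submodule of $N$ formed by the elements whose coefficients at all indices $\leq F\xi$ lie in $k_0$. By the minimality of the gap and \eqref{equation:gap}, we have $v_{\eta}\in R$ for all $\eta>F\iota$, and
\[Fv_{\iota}-v_{F\iota}\in\big[x(\iota,\xi)^p-x(F\iota,F\xi)\big]e_{F\xi}+R.\]
If $a_{\eta}\notin k_0$ for some $\eta<F\xi$, take the least such $\eta$. The coefficient at $\eta$ then lies outside $k_0$ on the right side of \eqref{equation:structure} and in $k_0$ on the left side, which is impossible. The terms with $\eta>F\xi$ lie in $N_{>F\xi}$. So the right side of \eqref{equation:structure} lies in $R$, and
\[x(\iota,\xi)^p-x(F\iota,F\xi)\in k_0.\]

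It follows that $(F\iota,F\xi)$ is bad. By \eqref{equation:gap} its gap is again minimal, and $(c_{\alpha},d_{\alpha})=(c_{\beta},d_{\beta})$. We repeat the argument $c_{\alpha}$ times. As $F^{c_{\alpha}}=V^{d_{\alpha}}$ on both blocks, the element $x=x(\iota,\xi)$ satisfies $x^{p^{c_{\alpha}}}-x^{p^{-d_{\alpha}}}\in k_0$. Hence $x$ is algebraic over $k_0$, a contradiction.
\end{proof}

\begin{lemma} \label{lemma:count}
There are at most $(s_D-c)/2$ orbits of $V$ on the set of free pairs.
\end{lemma}
\begin{proof}
We count the orbits with $\iota$ in the block $\alpha$ and $\xi$ in the block $\beta$. Suppose first that $\alpha<\beta$. Modulo $V$ there are $c_{\alpha}$ choices of $\iota$. By \eqref{equation:increasing}, each of the $d_{\beta}$ orbits of $F$ in the block $\beta$ contains at most one $\xi$ with $\xi\prec\iota\prec F\xi$. This gives at most $c_{\alpha}d_{\beta}$ orbits, and $c_{\alpha}d_{\beta}=\min\{c_{\alpha}d_{\beta},c_{\beta}d_{\alpha}\}$ by \eqref{equation:order}.

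Suppose now that $\alpha=\beta$, and identify the block with $\ZZ$. For $\delta\neq 0$, let $n(\delta)$ be the number of classes $i$ modulo $c_{\alpha}$ with $i+\delta\prec i$. We have $n(\delta)+n(-\delta)=c_{\alpha}$, $n(d_{\alpha})=0$, and $n(\delta)=0$ for large $\delta$. By \eqref{equation:increasing}, the relation $i+\delta+d_{\alpha}\prec i$ implies $i+\delta\prec i$. Hence the number of orbits is
\[\sum_{\delta>0}\big(n(\delta)-n(\delta+d_{\alpha})\big)=\sum_{0<\delta<d_{\alpha}}n(\delta).\]
For $0<\delta<d_{\alpha}$, the same implication gives $n(d_{\alpha}-\delta)\leq n(-\delta)=c_{\alpha}-n(\delta)$. So the sum is at most $c_{\alpha}(d_{\alpha}-1)/2$. Adding over all $\alpha\leq\beta$ and using (V3) proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:hassewitt}}
By Lemma \ref{lemma:lattice}, the lattice $M$ is defined over $k_D$. The complete flags in $Q=M/VM$ that refine the filtration by the $F^iQ$ form a product of flag varieties over $k_D$, of dimension $\sum_i r_i(r_i-1)/2=(\kappa-c)/2$. After enlarging $k$, choose such a flag that is generic over $k_D$. It gives lattices $M=M_0\supset\cdots\supset M_c=VM$ with $FM_j\subset M_{j+1}$ for $0\leq j<c$, and these extend uniquely to a chain.

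By Lemmas \ref{lemma:algebraic} and \ref{lemma:count}, the chain is defined over an algebraically closed field $k_0$ of transcendence degree at most $(s_D-c)/2$. This field contains $k_D$ by Lemma \ref{lemma:lattice}, and the flag is rational over it. Hence
\[\tau(D)+(\kappa-c)/2\leq(s_D-c)/2.\]
The same inequality for the dual of $D$ gives the bound with $\kappa'$. \qed

\begin{corollary} \label{corollary:level}
If $D$ is local-local, then $2\tau(D[p^m])\leq\gamma_D(m)-\max\{\kappa,\kappa'\}$.
\end{corollary}
\begin{proof}
Both sides depend only on $G=D[p^m]$, so we can take $D$ as in Proposition \ref{proposition:genericlift}. Theorem \ref{theorem:hassewitt} then gives $2\tau(G)\leq 2\gamma_D(m)-s_D-\max\{\kappa,\kappa'\}$, and $s_D\geq\gamma_D(m)$ by (V3).
\end{proof}

\section{Isoclinic groups attached to words} \label{section:words}
This section constructs $p$-divisible groups that have many moduli and are determined by a truncation of low level.

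\subsection{Words}
A \emph{word} of type $(c,d)$ is a sequence $\varepsilon=(\varepsilon_j)_{j\in\ZZ/h\ZZ}$ of $c$ zeros and $d$ ones. Put $\nu=d/h$. The \emph{heights} of $\varepsilon$ are the rational numbers $x_j$ determined by $x_{j+1}=x_j+\nu-\varepsilon_j$ and $\min_jx_j=0$. Its \emph{width} is $w=\max_jx_j$. Let $J_j$ be the open interval with endpoints $x_j$ and $x_{j+1}$. Among the $cd$ pairs $(i,j)$ with $\varepsilon_i=0$ and $\varepsilon_j=1$, let $\chi$ be the number for which $J_i$ meets $J_j$.

\begin{lemma} \label{lemma:symmetry}
Exactly $(cd-\chi)/2$ of these pairs satisfy $x_{j+1}\geq x_{i+1}$, that is, have $J_i$ below $J_j$.
\end{lemma}
\begin{proof}
Put $\theta(x)=\max\{\lfloor x\rfloor,0\}$. The sum of $\theta(x_{j+1}-x_{i+1})-\theta(x_j-x_i)$ over all $(i,j)\in(\ZZ/h\ZZ)^2$ is zero. A term equals $-1$ if $(\varepsilon_i,\varepsilon_j)=(0,1)$ and $J_i$ is below $J_j$. It equals $1$ if $(\varepsilon_i,\varepsilon_j)=(1,0)$ and $J_i$ is below $J_j$. All other terms vanish. So the $cd-\chi$ pairs of disjoint intervals are divided equally between the two possible positions.
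\end{proof}

\subsection{The construction}
Let $M_{\varepsilon}$ be the Dieudonn\'e module with basis $(f_j)_{j\in\ZZ/h\ZZ}$ and $Ff_j=p^{\varepsilon_j}f_{j+1}$. On $N=M_{\varepsilon}[1/p]$ define
\[\val\Big(\sum_ja_jf_j\Big)=\min_j\big(\mathrm{ord}_p(a_j)+x_j\big).\]
Then $\val(Fz)=\val(z)+\nu$, so $N$ is isoclinic of slope $\nu$. Let $N^{\geq a}$ and $N^{>a}$ be the lattices defined by $\val\geq a$ and $\val>a$. Let $\mathfrak{A}^{\geq a}$ (resp. $\mathfrak{A}^{>a}$) be the lattice of $B(k)$-linear endomorphisms of $N$ that raise $\val$ by at least $a$ (resp. by more than $a$). The map $\varphi$ sends each $\mathfrak{A}^{\geq a}$ and each $\mathfrak{A}^{>a}$ onto itself. Put $\mathfrak{A}=\mathfrak{A}^{\geq 0}$.

For $D$ isoclinic, the \emph{level torsion} $\ell_D$ is the least $\ell\geq 0$ such that $p^{\ell}\varphi^i(H)\subset H$ for all $i\geq 0$. If the slope is neither $0$ nor $1$, then $n_D=\ell_D$ by \cite{Va2} or \cite[Theorem 1.6]{LNV}.

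\begin{proposition} \label{proposition:words}
Over a suitable $k$, there is a Dieudonn\'e lattice $M$ with $N^{>w-1}\subset M\subset N^{\geq 0}$ whose $p$-divisible group $D$ satisfies
\[\tau(D)\geq(cd-\chi)/2,\qquad n_D\leq\lfloor 2w\rfloor,\qquad b_D\leq\lceil w\rceil.\]
\end{proposition}
\begin{proof}
Let $P=\mathfrak{A}^{\times}\cap\GL(M_{\varepsilon})$, so that $\varphi(P)=\mathfrak{A}^{\times}\cap\GL(FM_{\varepsilon})$. Choose $n\geq 1$ with $1+p^n\mathfrak{A}\subset P\cap\varphi(P)$. Let $\mathbf{A}$ and $\mathbf{P}$ be the quotients of $\mathfrak{A}^{\times}$ and $P$ by $1+p^n\mathfrak{A}$. They are connected perfect algebraic groups defined over $\FF_p$. On matrices $\varphi^h$ acts as $\sigma^h$, so the map $u\mapsto u^{-1}\varphi(u)$ is surjective on $\mathbf{A}$ by the Lang--Steinberg theorem.

Choose $u\in\mathfrak{A}^{\times}$, with image $\bar u\in\mathbf{A}(k)$, such that $\bar u^{-1}\varphi(\bar u)$ is a generic point over $\FF$ of $\mathbf{P}\varphi(\mathbf{P})$. Then
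\begin{equation} \label{equation:lang}
\trdeg(\bar u)\geq 2\dim\mathbf{P}-\dim(\mathbf{P}\cap\varphi(\mathbf{P})).
\end{equation}
Put $M=uM_{\varepsilon}$ and write $u^{-1}\varphi(u)=y_1y_2$ with $y_1\in P$ and $y_2\in\varphi(P)$. The lattice $FM=\varphi(u)FM_{\varepsilon}=uy_1FM_{\varepsilon}$ lies between $pM$ and $M$. So $M$ is a Dieudonn\'e lattice.

The coset $\bar u\mathbf{P}$ consists of the elements of $\mathbf{A}$ that carry $M_{\varepsilon}$ to $M$. It is defined over $k_D$ by Lemma \ref{lemma:lattice}, whence $\trdeg(\bar u)\leq\tau(D)+\dim\mathbf{P}$. Comparing with \eqref{equation:lang}, we see that $\tau(D)$ is at least the length of
\[\big(\mathfrak{A}\cap\End_{W(k)}(M_{\varepsilon})\big)\big/\big(\mathfrak{A}\cap\End_{W(k)}(M_{\varepsilon})\cap\End_{W(k)}(FM_{\varepsilon})\big).\]
This module is killed by $p$. As $FM_{\varepsilon}$ has basis $(p^{\varepsilon_j}f_{j+1})_j$, it has a $k$-basis formed by the elementary maps $f_{i+1}\mapsto f_{j+1}$ with $\varepsilon_i=0$, $\varepsilon_j=1$ and $x_{j+1}\geq x_{i+1}$. The bound on $\tau(D)$ now follows from Lemma \ref{lemma:symmetry}.

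All heights lie in $[0,w]$. Hence the inclusions
\[N^{>w-1}\subset M\subset N^{\geq 0},\qquad \mathfrak{A}^{>w-1}\subset H=\End_{W(k)}(M)\subset\mathfrak{A}^{\geq -w}\]
hold for $M_{\varepsilon}$, and they hold for $M$ because $u$ preserves $\val$. As $\lfloor 2w\rfloor-w>w-1$, the lattice $p^{\lfloor 2w\rfloor}H$ is contained in the $\varphi$-stable sublattice $\mathfrak{A}^{>w-1}$ of $H$. Thus $n_D=\ell_D\leq\lfloor 2w\rfloor$.

Finally, let $m=\lceil w\rceil$. By (V1), a $p$-divisible group with the same $p^m$-torsion as $D$ is isomorphic to $D(y)$ for some $y\in 1+p^mH$. The group $1+p^mH$ lies in $\mathfrak{A}$ and hence in $\mathfrak{A}^{\times}$. So $yF$ raises $\val$ by exactly $\nu$, and $D(y)$ is isoclinic of slope $\nu$. Thus $b_D\leq m$.
\end{proof}

\begin{example} \label{example:turan}
Let $g,n\geq 1$ and $a=\lceil g/n\rceil$. Write $g=(a-1)n+r$ with $1\leq r\leq n$, and consider the word
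\[\varepsilon(g,n)=(0^n1^n)^{a-1}\,0^r1^r\]
of type $(g,g)$. Its width is at most $n/2$. For $1\leq i\leq n$, the interval $((i-1)/2,i/2)$ occurs for $q_i$ zeros and for $q_i$ ones, where $q_i\in\{a-1,a\}$ and $\sum_iq_i=g$. Hence $\chi=\sum_iq_i^2=S(g,n)$, and $(g^2-\chi)/2=t(g,n)$.
\end{example}

\section{Proof of the Main Theorem} \label{section:proof}
Throughout this section $m\geq 2$.

\subsection{The lower bounds on $\mu_m$} \label{subsection:lower}
Suppose that a word of type $(c,d)$ satisfies $2w<m+1$. The group $D$ of Proposition \ref{proposition:words} then has $n_D\leq m$, so Lemma \ref{lemma:field}(b) gives
\begin{equation} \label{equation:lower}
\mu_m(c,d)\geq\tau(D[p^m])=\tau(D)\geq(cd-\chi)/2.
\end{equation}
For the word $\varepsilon(g,m)$ this reads $\mu_m(g,g)\geq t(g,m)$.

For general $(c,d)$, put $a=\lceil 2cd/(h(m-1))\rceil$. Consider the word $0^{c(1)}1^{d(1)}\cdots 0^{c(a)}1^{d(a)}$, where $c(1)+\cdots+c(n)=\lfloor nc/a\rfloor$ and $d(1)+\cdots+d(n)=\lfloor nd/a\rfloor$ for $1\leq n\leq a$. Up to an additive constant, the height after $i$ zeros and $j$ ones is $(id-jc)/h$. It exceeds $-d/h$ at the end of each run of ones, and it is less than $(cd/a+c)/h$ at the end of each run of zeros. Hence
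\[w<\frac{cd}{ah}+1\leq\frac{m+1}{2}.\]
The intervals within one run are pairwise disjoint. So the $n$-th run of zeros and the $n'$-th run of ones give at most $c(n)+d(n')$ pairs of intervals that meet. Therefore $\chi\leq ah\leq 2cd/(m-1)+h$, and \eqref{equation:lower} gives
\[\mu_m(c,d)\geq\frac{cd}{2}-\frac{cd}{m-1}-\frac{c+d}{2}.\]

\subsection{The upper bounds on $\mu_m(c,d)$} \label{subsection:upper}
Let $G$ be a $BT_m$ of type $(c,d)$. Its \'etale and multiplicative factors are defined over $\FF$. If it has no other factor, then $\tau(G)=0$ and all our upper bounds hold. Otherwise $\tau(G)\leq\tau(D[p^m])$ for a local-local group $D$ of some type $(c',d')$ with $1\leq c'\leq c$ and $1\leq d'\leq d$. By Corollary \ref{corollary:level},
\begin{equation} \label{equation:upper}
2\tau(G)\leq\gamma_D(m)-\max\{\kappa,\kappa'\}.
\end{equation}
Proposition \ref{proposition:gamma} gives $\max\{\kappa,\kappa'\}\geq\gamma_D(m)/(2m)$. We also have $\kappa\geq c'$, $\kappa'\geq d'$ and $\gamma_D(m)\leq c'd'$. Hence
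\[2\tau(G)\leq\min\Big\{\Big(1-\frac{1}{2m}\Big)cd,\ c(d-1),\ d(c-1)\Big\}.\]

\subsection{The upper bounds on $\mu_m(g,g)$} \label{subsection:upperg}
We keep the notations of Subsection \ref{subsection:upper} and take $c=d=g$. Replacing $G$ by its dual if necessary, we assume that $\rho:=\rho_m\leq\rho_m'$. Then $\gamma_D(m)\leq c'g-\rho^2$ by Proposition \ref{proposition:gamma}, and $\kappa\geq r_1^2+\cdots+r_m^2+\rho$. Put $e=g-c'$. From \eqref{equation:upper} we get
\[2\tau(G)\leq g^2-eg-(r_1^2+\cdots+r_m^2)-\rho^2-\rho.\]
As $m\geq 2$, we have $2r_m\leq c'$, so $(r_m+e)^2\leq r_m^2+eg$. The $m$ integers $r_1,\dots,r_{m-1},r_m+e$ have sum $g-\rho$. Therefore
\begin{equation} \label{equation:final}
2\tau(G)\leq g^2-S(g-\rho,m)-\rho^2-\rho.
\end{equation}
Since $S(g-\rho,m)+\rho^2\geq S(g,m+1)$, we obtain $\tau(G)\leq t(g,m+1)$.

Let $a=\lceil g/m\rceil$. For $n\leq g$ we have $S(n,m)-S(n-1,m)=2\lceil n/m\rceil-1\leq 2a-1$. Thus $S(g-\rho,m)\geq S(g,m)-(2a-1)\rho$, and \eqref{equation:final} also gives
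\[2\tau(G)\leq 2t(g,m)+2(a-1)\rho-\rho^2\leq 2t(g,m)+(a-1)^2.\]

\subsection{Conclusion}
Subsections \ref{subsection:lower} and \ref{subsection:upper} prove Theorem \ref{theorem:main}(b). Subsections \ref{subsection:lower} and \ref{subsection:upperg} prove the inequalities of Theorem \ref{theorem:main}(a). If $g\leq 2m$, then the integer $\mu_m(g,g)-t(g,m)$ lies between $0$ and $1/2$, so it is zero. \qed

\section{Application to supersingular $p$-divisible groups}
We now prove Theorem \ref{theorem:strata}. Let $D$ be supersingular of height $2g$, so that $s_D=g^2$. The minimal group in this isogeny class is the superspecial one. Hence $q_D\leq m$ if and only if there is a lattice $\Lambda$ such that
\begin{equation} \label{equation:superspecial}
F\Lambda=V\Lambda,\qquad p^m\Lambda\subset M\subset\Lambda.
\end{equation}
We always have $q_D\leq g$ by \cite[Theorem 1.5]{LNV}. As $F^2\Lambda=p\Lambda$, it follows that
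\begin{equation} \label{equation:slopeestimate}
F^{2n}M\subset p^{n-g}M\qquad\textrm{for all }n\geq 0.
\end{equation}

\begin{lemma} \label{lemma:blocks}
Let $D$ be supersingular and let $m\geq 1$.
\begin{enumerate}[(i)]
\item If $n_D\leq m$, then $\rho_m=0$ or $\rho_m'=0$.
\item If $b_D\leq m$, then $\rho_{2m}=0$.
\item If $q_D\leq m$, then $\rho_{2m+1}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) we have $\gamma_D(m)=g^2$ by (V3), and Proposition \ref{proposition:gamma} applies. In case (iii), \eqref{equation:superspecial} gives $F^{2m+1}M\subset F^{2m+1}\Lambda=p^mV\Lambda\subset VM$.

Suppose that $b_D\leq m$ and $\rho_{2m}\neq 0$. Put $r=2m+1$. Then $F^rM\not\subset pM$, so there are $z\in M\setminus pM$ and a linear form $\lambda:M\to W(k)$ with $\lambda(F^rz)=1$. Define a $\sigma$-linear map $T$ by $T(v)=\lambda(Fv)z$. We have $TF^{r-1}z=z$. For $a\in k$, the operator $F_a=F+p^m[a]T$ has the form $yF$ with $y\equiv 1$ modulo $p^m$. It is therefore supersingular, and \eqref{equation:slopeestimate} gives $F_a^{2nr}z\in p^{nr-g}M$ for all $n$.

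Expand $F_a^{2nr}$ as a sum over the subsets $\Sigma\subset\{0,\dots,2nr-1\}$, where $\Sigma$ records the positions, counted from the left, of the factors $p^m[a]T$. Moving all scalars to the left, we find that the term indexed by $\Sigma$ contains $[a]$ with exponent $\sum_{i\in\Sigma}p^i$. These exponents are distinct. Thus $F_a^{2nr}z$ is a polynomial in $[a]$ with coefficients in $M$, and one of the coefficients is
\[p^{2nm}(TF^{r-1})^{2n}z=p^{2nm}z.\]
A polynomial over $M$ that is non-zero modulo $p$ takes a value outside $pM$ at some $[a]$, since $k$ is infinite. It follows that every coefficient lies in $p^{nr-g}M$. So $2nm\geq n(2m+1)-g$, which is false for $n>g$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:strata}]
The scheme $\mathcal{R}_g$ is locally of finite type over $\FF$, and its $k$-valued points are the Dieudonn\'e lattices in the supersingular $F$-isocrystal of rank $2g$. By Lemma \ref{lemma:lattice}, a point with $p$-divisible group $D$ has transcendence degree $\tau(D)$. So the dimension of a closed subset is the maximum of $\tau(D)$ over its geometric points.

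If $\rho_n=0$, then $r_1+\cdots+r_n=g$ and $\kappa\geq S(g,n)$. Likewise $\kappa'\geq S(g,n)$ if $\rho_n'=0$. In either case $\tau(D)\leq t(g,n)$ by Theorem \ref{theorem:hassewitt}. Together with Lemma \ref{lemma:blocks}, this gives the three upper bounds.

For the lower bounds, apply Proposition \ref{proposition:words} to the word $\varepsilon(g,n)$ of Example \ref{example:turan}. We have $w\leq n/2$ and get a supersingular group $D$ with $\tau(D)\geq t(g,n)$. If $n=m$, then $n_D\leq m$. If $n=2m$, then $b_D\leq m$. If $n=2m+1$, take $\Lambda=N^{\geq 0}$. Then $F\Lambda=N^{\geq 1/2}=V\Lambda$ and $p^m\Lambda=N^{\geq m}\subset N^{>w-1}\subset M\subset\Lambda$, so $q_D\leq m$.
\end{proof}

The numbers $t(g,n)$ increase strictly for $1\leq n\leq g$. Hence every non-empty stratum $\{n_D=m\}$, $\{b_D=m\}$ or $\{q_D=m\}$ with $m\geq 1$ has the dimension given in Theorem \ref{theorem:strata}. Indeed, $n_D\leq g$, $b_D\leq\lceil g/2\rceil$ and $q_D\leq\lfloor g/2\rfloor$ by \cite[Theorems 1.2, 1.3 and 1.5]{LNV}, and the remaining stratum $\{q_D=0\}$ consists of superspecial points and has dimension $0$.

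\end{document}
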